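# Rationality of Peskine sixfolds of discriminant 24 by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohmiya recently proved a conjecture of Benedetti and Faenzi: a general Peskine sixfold of discriminant 24 is rational if the Brauer class $\beta$ on its associated K3 surface vanishes. His proof finds a line on an intersection of two quadrics $X$ over $\mathbf C(\mathbf P^3)$, using Galois descent and the theorems of Springer and Amer. We replace these tools by two applications of the fact that an alternating form in odd dimension is degenerate. The first gives a rational point of $X$, and the second gives a line through it. We also prove a converse: if $X$ has a rational point, then $\beta=0$.

## 1. Introduction

### 1.1. The setting

Subscripts on vector spaces denote dimensions, and extension of scalars is often left implicit. Let $V_{10}$ be a complex vector space and let $\sigma\in\bigwedge^3V_{10}^\vee$. The Peskine variety of $\sigma$ is
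$$X_1^\sigma=\{[x]\in\mathbf P(V_{10}) : \operatorname{rk}\sigma(x,-,-)\le 6\}.$$
The divisor $\mathcal D^{1,6,10}$, of discriminant 24, consists of the trivectors that admit a flag $V_1\subset V_6\subset V_{10}$ with $\sigma(V_1,V_6,V_{10})=0$.

Put $B=\mathbf P(V_{10}/V_6)\cong\mathbf P^3$, and view its points as subspaces $U_7\supset V_6$. Consider the $\mathbf P^5$-bundle over $B$ with fibres $\mathbf P(U_7/V_1)$. Let $X_{1.2}^\sigma$ be the closure, in this bundle, of the image of $X_1^\sigma\setminus\mathbf P(V_6)$ under
$$[x]\longmapsto (V_6+\mathbf Cx,\ [x \bmod V_1]).$$
Write $\varpi:X_{1.2}^\sigma\to B$ for the projection, $H$ for the relative hyperplane class, and $h=\varpi^*c_1(\mathcal O_B(1))$.

Let $K=\mathbf C(B)$, and let $X$ be the generic fibre of $\varpi$. From now on $U_7\subset V_{10}\otimes K$ denotes the generic point of $B$. Put
$$E=U_7/V_1,\qquad U_9=\{v\in V_{10}\otimes K:\sigma(V_1,U_7,v)=0\}.$$
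Thus $\dim_KE=6$ and $X\subset\mathbf P(E)$.

Exactly as in [O, Assumption 6.2], fix a nonempty Zariski open set $\mathscr U\subset\mathcal D^{1,6,10}$ on which the flag is unique and the conclusions of [BF, Propositions 3.1, 3.2, 3.10, 3.17–3.19] hold. These results of Benedetti–Song and Benedetti–Faenzi give the following facts for $\sigma\in\mathscr U$.

**(A)** ([BS]; [BF, Propositions 3.1, 3.2].) The form $\sigma(V_1,-,-)$ is nondegenerate on $V_{10}/V_6$. Hence $\dim U_9=9$, and the subspaces $U_8\supset V_6$ with $\sigma(V_1,U_8,U_8)=0$ form a smooth quadric threefold $Q\subset\operatorname{Gr}(2,V_{10}/V_6)$. The map $U_6\mapsto U_6+V_6$ makes
$$D=\{U_6\subset V_{10}: V_1\subset U_6,\ \sigma|_{U_6}=0\}$$
a smooth conic fibration over a smooth K3 surface $S\subset Q$ of degree six, that is, a cubic section of $Q$. Its Brauer class is denoted by $\beta\in\operatorname{Br}(S)[2]$.

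**(B)** ([BF, Propositions 3.10, 3.17–3.19].) The variety $X_{1.2}^\sigma$ is integral and birational to $X_1^\sigma$. The generic fibre $X$ is a complete intersection of two quadrics with finitely many singular points over $\overline K$. Its pencil of quadrics has a smooth member.

**(C)** ([BF, proof of Proposition 3.18 and discussion preceding Proposition 3.19].) The members of this pencil are indexed by the subspaces $U_7\subset U_8\subset U_9$. The equation of the member $U_8$, at $x\in E$, is the Pfaffian of $\sigma(x,-,-)$ on the six-dimensional space $U_8/\langle V_1,x\rangle$.

These facts hold whether or not $\beta$ vanishes. They are also the starting point of [O].

### 1.2. Previous results

Benedetti and Faenzi showed that $X_1^\sigma$ is rational if $X$ contains a geometrically integral curve of odd degree [BF, Theorem 3.21]. They conjectured that $\beta=0$ implies rationality [BF, Conjecture 4.1]. Ohmiya proved this in the following form.

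**Theorem 1** ([O, Theorems 1.3 and 6.9]). *Let $\sigma\in\mathscr U$ and suppose that $\beta=0$. Then $X$ contains a line defined over $K$. The closure $Z\subset X_{1.2}^\sigma$ of this line is a fourfold with $\deg(Hh^3\cap[Z])=1$, and $X_1^\sigma$ is rational.*

To my knowledge, his is the only previous proof. It has five steps.

1. The surface $S$ determines a cubic extension $L/K$. If $\beta=0$, a member of the pencil over $L$ contains a $\mathbf P^3_L$.
2. Two of the three conjugates of this $\mathbf P^3$ are intersected. Galois descent then gives a line on $X_L$.
3. Witt decomposition and Springer's theorem for $L(t)/K(t)$ give a line on the generic member of the pencil over $K(t)$.
4. Amer's theorem on totally isotropic subspaces gives a line on $X$ over $K$.
5. Projection from this line is birational.

Steps 3 and 4 follow Colliot-Thélène's appendix to [HT].

### 1.3. What is new

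We prove Theorem 1, for the same set $\mathscr U$, without steps 2–4. Two elementary lemmas take their place.

* The $\mathbf P^3_L$ of step 1 gives a $K$-point of $X$, because an alternating $3\times3$ matrix is singular (Lemma 3).
* Every $K$-point of $X$ lies on a $K$-line of $X$, because an alternating $5\times5$ matrix is singular (Lemma 4).

The point and the line are both found by solving linear equations over $K$. The proof needs no Galois conjugates, no auxiliary field $K(t)$, and no theorem from the algebraic theory of quadratic forms.

Lemma 4 is where we gain from using the trivector, and not only the pencil. For arbitrary intersections of two quadrics in $\mathbf P^5$, a rational point implies neither the existence of a line nor rationality [HT].

Step 1 is Ohmiya's idea and step 5 is classical. We keep both and prove them here. No result of [O] is assumed.

We also prove a converse, which does not appear in [O].

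**Theorem 2.** *For $\sigma\in\mathscr U$, the following are equivalent:*

1. *$\beta=0$;*
2. *$X$ has a $K$-point;*
3. *$X$ contains a $K$-line;*
4. *$X$ is $K$-rational;*
5. *$\deg(Hh^3\cap z)$ is odd for some $z\in\operatorname{CH}_4(X_{1.2}^\sigma)$.*

In particular, the rationality criterion of Benedetti and Faenzi applies exactly when $\beta=0$.

Section 2 contains the whole proof of Theorem 1. Section 3 is needed only for Theorem 2.

## 2. Proof of Theorem 1

### 2.1. Finding a point

The first lemma holds over any field $K$.

**Lemma 3.** *Let $q_0,q_1$ be quadratic forms on a six-dimensional $K$-vector space $E$, and let $L=K(\theta)$ be a cubic field extension. If $q_0+\theta q_1$ vanishes on a four-dimensional $L$-subspace of $E\otimes L$, then $q_0$ and $q_1$ have a common zero in $E\setminus\{0\}$.*

*Proof.* Let $a=b=0$ be equations of the subspace. Then
$$q_0+\theta q_1=ad+bc$$
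for some linear forms $c,d$ on $E\otimes L$. View $a,b,c,d$ as $K$-linear maps $E\to L$. Since $1$ and $\theta$ are linearly independent over $K$, it suffices to find a nonzero vector of $E$ killed by $a$ and by one of $b,c$.

Choose a three-dimensional $K$-subspace $P\subset\ker(a:E\to L)$. If $b|_P$ is not injective, we are done. So assume that $b(P)=L$.

Let $\tau:L\to K$ be the coefficient of $\theta^2$ in the basis $1,\theta,\theta^2$. For $x\in P$ we have
$$\tau\bigl(b(x)c(x)\bigr)=\tau\bigl(q_0(x)+\theta q_1(x)\bigr)=0.$$
Thus the bilinear form $(x,y)\mapsto\tau(b(x)c(y))$ on $P$ is alternating. Since $\dim P=3$, its kernel contains a vector $y\ne0$. Then $\tau(L\cdot c(y))=0$, so $c(y)=0$. ∎

### 2.2. From a point to a line

We first write out the equations in (C). Since $\sigma(V_1,U_7,U_9)=0$, the trivector induces a three-form on $E$, and $\sigma(x,y,n)$ is well defined for $x,y\in E$ and $n\in U_9$. For $0\neq x\in E$, put
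$$\phi_x=\sigma(x,-,-),\qquad \ell_{x,n}=\sigma(x,-,n).$$
These are a two-form and a linear form on the five-dimensional space $E/\langle x\rangle$.

Fix a volume form $\mathrm{vol}$ on $E$. Its contraction $\iota_x\mathrm{vol}$ is a volume form on $E/\langle x\rangle$, so we can define $q_n(x)$ by
$$\tfrac12\,\phi_x\wedge\phi_x\wedge\ell_{x,n}=q_n(x)\,\iota_x\mathrm{vol}.\tag{1}$$
This definition makes sense over every extension of $K$, and $q_n$ is linear in $n$. By (1), $x_iq_n(x)$ is a cubic form for each coordinate $x_i$ on $E$, so $q_n$ is a quadratic form.

For $n\notin U_7$, the left side of (1) is the Pfaffian of $\sigma(x,-,-)$ on $(E/\langle x\rangle)\oplus\langle n\rangle$, expanded along its last row. Hence $q_n$ is the equation of the member $U_8=U_7+\langle n\rangle$. Choose $n_0,n_1\in U_9$ spanning $U_9/U_7$, and write $q_i=q_{n_i}$. Then
$$X=\{q_0=q_1=0\}\subset\mathbf P(E).$$

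**Lemma 4.** *A $K$-point $[x]$ of $\mathbf P(E)$ lies on $X$ if and only if there is $y\in E\setminus\langle x\rangle$ with*
$$\sigma(x,y,U_9)=0.\tag{2}$$
*In that case the line through $[x]$ and $[y]$ lies on $X$.*

*Proof.* Let $R\subset E/\langle x\rangle$ be the kernel of $\phi_x$, and put $\ell_i=\ell_{x,n_i}$. Condition (2) says that the class of $y$ lies in $R$ and that $\ell_0(y)=\ell_1(y)=0$.

If such a $y$ exists, contraction with $y$ kills the left side of (1) for $n=n_0,n_1$. It does not kill $\iota_x\mathrm{vol}$, so $q_0(x)=q_1(x)=0$.

Conversely, suppose that $q_0(x)=q_1(x)=0$. The dimension of $R$ is odd. If $\dim R\ge3$, then $\ell_0$ and $\ell_1$ have a common zero in $R\setminus\{0\}$. If $R=\langle y\rangle$ has dimension one, then $\phi_x\wedge\phi_x\neq0$. Contracting (1) with $y$ gives $\ell_i(y)\,\phi_x\wedge\phi_x=0$, so $\ell_0(y)=\ell_1(y)=0$.

Finally, (2) depends only on the plane $\langle x,y\rangle$. Every nonzero vector of this plane therefore satisfies the criterion just proved, so $q_0$ and $q_1$ vanish on the plane. ∎

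### 2.3. Projection from a line

The next lemma is classical; see [CSS, Proposition 2.2], and [O, Proposition 3.4] for the singular case.

**Lemma 5.** *If $X$ contains a $K$-line $\mathbf P(\Lambda)$, then $X$ is $K$-rational.*

*Proof.* Write $E=\Lambda\oplus E'$. For $u\in\Lambda$ and $y\in E'$, the equations of $X$ at $u+y$ are
$$M(y)\,u=-\begin{pmatrix}q_0(y)\\ q_1(y)\end{pmatrix},$$
where $M(y)$ is a $2\times2$ matrix depending linearly on $y$. The projection $X\dashrightarrow\mathbf P(E')\cong\mathbf P^3_K$ is therefore an isomorphism over the open set $\det M\ne0$. Since $X$ is integral by (B), it suffices to show that this set is nonempty.

If it is empty, the matrices $M(y)$ form a linear space on the cone over the quadric surface $\{\det=0\}\cong\mathbf P^1\times\mathbf P^1$. Such a space lies over a line of one of the two rulings. So the matrices have a common right kernel vector or a common left kernel vector.

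In the first case, some point of $\mathbf P(\Lambda)$ is singular on every member of the pencil. In the second case, some member is singular along $\mathbf P(\Lambda)$, and hence so is $X$. Both cases contradict (B). ∎

### 2.4. End of the proof

The first two paragraphs follow the construction in [O, Lemmas 6.5 and 6.6].

*The cubic field.* Let $\Gamma\subset S\times B$ be the variety of pairs of nested subspaces. It is the $\mathbf P^1$-bundle over $S$ with fibres $\mathbf P(U_8/V_6)$. Thus it is an integral threefold, with function field $L\cong\mathbf C(S)(t)$. The generic fibre of $\Gamma\to B$ is the intersection of the cubic section $S_K$ with the line $\mathbf P(U_9/U_7)\subset Q_K$, so it is nonempty. Since $\dim\Gamma=\dim B$, this fibre is $\operatorname{Spec}L$, and therefore $[L:K]=3$. The corresponding $L$-point of $S$ has the form
$$U_8=U_7+\langle n_0+\theta n_1\rangle,\qquad L=K(\theta).\tag{3}$$

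*The isotropic subspace.* Suppose that $\beta=0$. Then the conic of $D\to S$ over the point (3) has an $L$-point. This is a subspace $U_6$, defined over $L$, with $V_1\subset U_6\subset U_8$ and $\sigma|_{U_6}=0$. Since $U_7$ is a hyperplane of $U_8$, the space $A=(U_6\cap U_7)/V_1\subset E\otimes L$ has dimension at least four. For $0\ne x\in A$, the form $\sigma(x,-,-)$ on the six-dimensional space $U_8/\langle V_1,x\rangle$ vanishes on the four-dimensional subspace $U_6/\langle V_1,x\rangle$. Its Pfaffian is therefore zero. Thus $q_0+\theta q_1$ vanishes on $A$.

*Conclusion.* By Lemma 3, $X$ has a $K$-point. By Lemma 4, it contains a $K$-line. By Lemma 5, it is $K$-rational. Since $K=\mathbf C(\mathbf P^3)$ and $\mathbf C(X_1^\sigma)\cong K(X)$ by (B), the sixfold $X_1^\sigma$ is rational.

Finally, let $z\in\operatorname{CH}_4(X_{1.2}^\sigma)$, and let $z_K\in\operatorname{CH}_1(X)$ be its restriction to the generic fibre. Then $\varpi_*(H\cap z)=(\deg z_K)[B]$, so the projection formula gives
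$$\deg(Hh^3\cap z)=\deg z_K.\tag{4}$$
The closure $Z$ of our line has dimension four, and (4) gives $\deg(Hh^3\cap[Z])=1$. This proves Theorem 1. ∎

## 3. The converse

We prove Theorem 2. Section 2 shows that $1\Rightarrow2\Rightarrow3\Rightarrow4$ and that $3\Rightarrow5$. Since $K$ is infinite, $4\Rightarrow2$. It remains to prove that $5\Rightarrow1$.

Take $L$, $\theta$ and $U_8$ as in (3); their construction did not use $\beta=0$. Put $q=q_0+\theta q_1$, and let $C$ be the conic of $D\to S$ over this $L$-point.

*The conic is a ruling of a quadric surface.* The trivector descends to the seven-dimensional $L$-space $W=U_8/V_1$. As in (1), the formula
$$\tfrac1{3!}\,\sigma(x,-,-)^{\wedge3}=\tilde q(x)\,\iota_x\mathrm{vol}_W$$
defines a quadratic form $\tilde q$ on $W$. For a suitable volume form $\mathrm{vol}_W$, it restricts to $q$ on $E\otimes L$.

For every geometric point $U_6$ of $C$, the Pfaffian argument of §2.4 shows that $\tilde q$ vanishes on $U_6/V_1$. This subspace has codimension two, so $\operatorname{rk}\tilde q\le4$. On the other hand, the locus $\{q_1=0\}$ in $\mathbf P(\operatorname{rad}q)$ consists of singular points of $X$, so it is finite by (B). Hence $\dim\operatorname{rad}q\le2$, that is, $\operatorname{rk}q\ge4$. It follows that $\operatorname{rk}\tilde q=4$.

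Over $\overline L$, the five-dimensional totally isotropic subspaces of $W$ therefore correspond to the lines on a smooth quadric surface in $\mathbf P(W/\operatorname{rad}\tilde q)$. The complete irreducible curve $C_{\overline L}$ parametrizes distinct such subspaces, so it is one of the two rulings. Consequently:

> $(*)$ Every zero of $\tilde q$ outside $\operatorname{rad}\tilde q$ lies in $U_6/V_1$ for exactly one geometric point $U_6$ of $C$.

*A point of odd degree on the conic.* Assume condition 5. By (4), $X$ contains an integral curve of odd degree. Cut this curve by a $K$-hyperplane that does not contain it and that avoids the finitely many singular points of $X$. The intersection contains a closed point whose residue field $F$ has odd degree over $K$. Some field factor $L'$ of $F\otimes_KL$ has odd degree over $L$. We obtain a smooth point $[x]\in X(L')$.

Since $X$ is smooth at $[x]$, we have $x\notin\operatorname{rad}q$, and so $x\notin\operatorname{rad}\tilde q$. By $(*)$, $x$ determines a unique geometric point of $C$. By uniqueness, this point is defined over $L'$. Thus $\beta_{L'}=0$.

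Corestriction gives $[L':L]\,\beta_L=0$. Since $2\beta=0$ and $[L':L]$ is odd, we get $\beta_L=0$. Finally, both maps
$$\operatorname{Br}(S)\longrightarrow\operatorname{Br}(\mathbf C(S))\longrightarrow\operatorname{Br}(\mathbf C(S)(t))=\operatorname{Br}(L)$$
are injective: the first because $S$ is smooth, and the second because the extension is purely transcendental. Hence $\beta=0$. ∎

Theorem 2 concerns the rationality of $X$ over $K$. It does not assert that $X_1^\sigma$ is irrational over $\mathbf C$ when $\beta\neq0$.
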